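\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\begin{document}
\title{Kapitza-Dirac Effect at Any Lattice Depth: One Formula with Proven
Accuracy from the Raman-Nath to the Bragg Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kapitza-Dirac diffraction, Bragg diffraction, Raman-Nath diffraction}
\pacs{03.75.-b}

\begin{abstract}
We derive a closed formula for the Kapitza-Dirac amplitudes and prove error
bounds that cover the Raman-Nath, Bragg and all intermediate regimes. The error
falls superexponentially with the one adjustable parameter of the formula and
grows at most as the square root of time. The proof rests on a positive
conserved quantity, which also bounds the high diffraction orders for pulses of
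any shape and duration, with an exponent that cannot be improved.
\end{abstract}
\maketitle

A particle beam that crosses a standing light wave leaves it split into
discrete orders, so that light and matter exchange the roles they have in an
ordinary grating. The effect was predicted by Kapitza and Dirac \cite{KD} and
has been seen both with atoms \cite{Gould} and with electrons \cite{Freimund}
(a review is given in \cite{Batelaan}).

We consider a one-dimensional sinusoidal potential and write the wave function
as
\begin{equation}
\Psi(z,t)=e^{-iU_0t}\sum_{n=-\infty}^{\infty}c_n\,e^{2ikp_nz},
\qquad p_n=n_0+n. \tag{1}
\end{equation}
Here $k$ is the wave number of the light, $2\hbar kn_0$ is the initial momentum,
and $\hbar U_0$ is the amplitude of the potential. Let $\omega_r$ be the recoil
frequency for the momentum $2\hbar k$. In terms of the time $\tau=\omega_rt$ and
the depth $q=U_0/\omega_r>0$, the amplitudes obey
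\begin{equation}
i\frac{dc_n}{d\tau}=(Hc)_n\equiv p_n^2c_n+\frac q2\,(c_{n-1}+c_{n+1}),
\qquad c_n(0)=\delta_{n,0}. \tag{2}
\end{equation}
The product $v=q\tau=U_0t$ is the pulse area. Norms and scalar products without
a subscript are those of $\ell^2(\mathbb Z)$, and $e_n$ are the unit vectors.
The operator $H$ has compact resolvent, and hence an orthonormal basis of real
eigenvectors $\phi_l$ with eigenvalues $E_l$. These are simple, because the
Wronskian of two square-summable solutions of $Hf=Ef$ is constant and tends to
zero.

Two limits of Eq.~(2) are elementary. In the Raman-Nath limit, $\omega_r\to0$ at
fixed $v$, the kinetic term disappears and $c_n=(-i)^{|n|}J_{|n|}(v)$ \cite{RN}.
In the first-order Bragg limit, $n_0=-1/2$ and $q\to0$ at fixed $v$, only two
orders survive, with $|c_0|=|\cos(v/2)|$ and $|c_1|=|\sin(v/2)|$.

Between these limits one can expand in the $\phi_l$, that is, in Mathieu
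functions, whose eigenvalues must then be found numerically or asymptotically
\cite{Berry,ODell}. Explicit approximations extend the Raman-Nath side
\cite{Simula,Gadway} or the Bragg side \cite{Muller}. Muradyan and Muradyan
\cite{MM} joined the two sides by an integral of three exponentials whose
frequencies solve a cubic equation. Their evidence is numerical, and they left
the intermediate regime undecided.

Error bounds for truncations of Eq.~(2) and of its many-body versions have been
studied in lattice gauge theory, where (2) describes one plaquette. The bound of
Tong et al.\ \cite{Tong} needs a cutoff that grows linearly with time.
Ciavarella et al.\ \cite{Ciavarella} found factorial decay of the error, at
leading order of perturbation theory. The recent rigorous results of Liang and
Qian \cite{Liang} and of Fang and Tong \cite{Fang} apply to many coupled rotors,
but they assume a constant Hamiltonian and an initial state in a finite energy
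window, which a plane wave is not. The error bound of \cite{Fang} is linear in
time. Truncation errors of individual Mathieu functions were estimated in
\cite{Volkmer}.

No formula of the kind sought in \cite{MM} can be exact. All entries of $H$ are
non-negative, so $(H^m)_{n0}$ is at least the contribution of any single path.
Take the path that goes from $0$ to $j=\lfloor m/6\rfloor$, rests there and then
descends to $n$. For large $m$ it gives
\begin{equation}
\left|\frac{d^mc_n}{d\tau^m}(0)\right|=(H^m)_{n0}
\ge\left(\frac q2\right)^{2j-n}p_j^{\,2(m-2j+n)}\ge C^{-m}m^{4m/3}. \tag{3}
\end{equation}
Here and below $C$ denotes constants independent of the running index. The
Taylor series of $c_n$ at $\tau=0$ therefore diverges, and no integral of
exponentials with bounded frequencies equals $c_n$ on any interval
$[0,\tau_0]$. What can be asked for is an explicit formula with a guaranteed
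error.

In this paper we obtain such a formula, Eq.~(9), and prove the error bounds (14)
and (24) for it. It is exact in the Raman-Nath limit, becomes exact in the Bragg
limits, and reaches any prescribed accuracy for all $q$, $n_0$ and $\tau$. The
main tool is the inequality (19), which holds for pulses of any shape and
duration. At normal and Bragg incidence it determines the largest amplitude ever
reached by an order above the classical momentum limit, up to algebraic factors
and at every depth, Eq.~(28).

The construction starts from the observation that the Raman-Nath problem is
solvable because its diagonal is constant, and that it remains solvable if
finitely many diagonal entries are changed. We choose a number $P>|n_0|$, call
the orders with $|p_n|<P$ the window, and define $\tilde c$ by
\begin{equation}
i\frac{d\tilde c}{d\tau}=\tilde H\tilde c,\qquad \tilde c(0)=e_0,\qquad
\tilde H_{nn}=\begin{cases}p_n^2,&|p_n|<P,\\
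\Lambda\equiv(1-i)P^2,&|p_n|\ge P.\end{cases} \tag{4}
\end{equation}
The off-diagonal entries of $\tilde H$ are those of $H$, so no order is
discarded. A constant tail is the familiar terminator of the recursion method
\cite{Haydock}, and its imaginary part is a complex absorbing potential
\cite{Muga}. The absorption will turn linear growth of the error bound into
square-root growth.

With $E=\Lambda+\frac q2(\zeta+\zeta^{-1})$, the equation $\tilde Hf=Ef$ reads
\begin{equation}
f_{n-1}+f_{n+1}=(\zeta+\zeta^{-1}+d_n)f_n,\qquad
d_n=\frac{2\omega_r}{U_0}\,(\Lambda-\tilde H_{nn}), \tag{5}
\end{equation}
and $d_n=0$ outside the window. For $|\zeta|<1$ the solutions that decay to the
right and to the left are $\zeta^nA_n$ and $\zeta^{-n}B_n$. Here $A_n=1$ to the
right of the window, $B_n=1$ to the left of it, and
\begin{equation}
\begin{aligned}
A_{n-1}&=(1+d_n\zeta+\zeta^2)A_n-\zeta^2A_{n+1},\\
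B_{n+1}&=(1+d_n\zeta+\zeta^2)B_n-\zeta^2B_{n-1}.
\end{aligned} \tag{6}
\end{equation}
Thus $A_n$ and $B_n$ are explicit polynomials in $\zeta$, equal to $1$ at
$\zeta=0$. The Wronskian of the two solutions is $D/\zeta$, where
$D=A_0B_1-\zeta^2A_1B_0$ and $D(0)=1$. For small $\zeta$ the Green function is
therefore
\begin{equation}
\langle e_n,(E-\tilde H)^{-1}e_0\rangle
=\frac2q\,\frac{\zeta^{|n|+1}A_{\max(n,0)}B_{\min(n,0)}}{D}. \tag{7}
\end{equation}
We introduce the rational function and its Taylor coefficients
\begin{equation}
R_n(\zeta)=\frac{(1-\zeta^2)A_{\max(n,0)}B_{\min(n,0)}}{D}
=\sum_{m=0}^\infty r_{nm}\zeta^m,\qquad r_{n0}=1. \tag{8}
\end{equation}
Since $\tilde H$ is bounded, $\tilde c_n$ is the Cauchy integral of
$e^{-iE\tau}$ times (7) around a large contour. Such a contour is the image of a
small circle around $\zeta=0$, with the orientation reversed. Changing the
variable and using
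$e^{-iv(\zeta+1/\zeta)/2}=\sum_j(-i)^{|j|}J_{|j|}(v)\zeta^j$, we obtain
\begin{equation}
\begin{aligned}
\tilde c_n&=\frac{e^{-i\Lambda\omega_rt}}{2\pi i}\oint
e^{-iU_0t(\zeta+1/\zeta)/2}\,\zeta^{|n|-1}R_n(\zeta)\,d\zeta\\
&=e^{-i\Lambda\omega_rt}\sum_{m=0}^\infty(-i)^{|n|+m}\,r_{nm}\,J_{|n|+m}(U_0t).
\end{aligned} \tag{9}
\end{equation}
This is the announced formula. It gives all orders, even and odd, and requires
neither diagonalization nor root finding. The series converges for all $t$,
because the $r_{nm}$ grow at most geometrically.

For example, take $n_0=-1/2$ and $P=3/2$. The window is $n=0,1$, with
$d_0=d_1=d=(4-9i/2)/q$, and $D=(1+d\zeta)^2-\zeta^2$. Partial fractions give,
for $j\ge0$,
\begin{equation}
\begin{gathered}
\tilde c_{-j}=\tfrac12e^{-i\Lambda\tau}\left[L_j(d-1)+L_j(d+1)\right],\qquad
\tilde c_{1+j}=\tfrac12e^{-i\Lambda\tau}\left[L_j(d-1)-L_j(d+1)\right],\\
L_j(\xi)=(-i)^j\sum_{m=0}^\infty(i\xi)^m\left[J_{j+m}(v)+J_{j+m+2}(v)\right].
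\end{gathered} \tag{10}
\end{equation}
Each $L_j$ is a finite combination of Lommel functions of two variables
\cite{Watson}.

We turn to the error $\Delta=c-\tilde c$. It obeys
$i\,d\Delta/d\tau=\tilde H\Delta+Wc$, where $W=H-\tilde H$ is diagonal and
vanishes in the window. Outside the window
$|W_{nn}|^2=p_n^4-2P^2(p_n^2-P^2)\le p_n^4$. Let $\Delta_{\rm out}$ be the part
of $\Delta$ outside the window. The only non-Hermitian term of $\tilde H$ is
$-iP^2$ on that part, so
\begin{equation}
\frac{d}{d\tau}\|\Delta\|^2\le-2P^2\|\Delta_{\rm out}\|^2
+2\|\Delta_{\rm out}\|\,F,\qquad F^2=\sum_{|p_n|\ge P}p_n^4|c_n|^2. \tag{11}
\end{equation}
The right-hand side is at most $2\|\Delta\|F$, and also at most $F^2/(2P^2)$.
Hence
\begin{equation}
\|\Delta\|\le\int_0^\tau F\,d\tau',\qquad
\|\Delta\|^2\le\frac1{2P^2}\int_0^\tau F^2\,d\tau'. \tag{12}
\end{equation}
Both bounds involve only the tail of the exact solution.

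For short pulses this tail is easy to control:
\begin{equation}
|c_n|\le\frac{(v/2)^{|n|}}{|n|!},\qquad \|\hat n^2c\|\le v^2+v, \tag{13}
\end{equation}
where $(\hat nc)_n=nc_n$. To see the first bound, put
$\Theta_n^2=\sum_{m\ge n}|c_m|^2$. Equation (2) gives
$d\Theta_n^2/d\tau=q\,{\rm Im}(\bar c_nc_{n-1})\le q\Theta_n\Theta_{n-1}$, and
the bound follows by induction from $\Theta_0\le1$. Negative $n$ are treated in
the same way. For the second bound, let $(Tf)_n=(f_{n-1}+f_{n+1})/2$. Then
$\|T\|\le1$, $\|[\hat n,T]\|\le1$ and $[\hat n^2,T]=2[\hat n,T]\hat n+T$.
Duhamel's formula gives $\|\hat nc\|\le v$, and then
$\|\hat n^2c\|\le\int_0^\tau q(2q\tau'+1)\,d\tau'=v^2+v$. Outside the window
$n\ne0$, so $p_n^2\le(1+|n_0|)^2n^2$, and (12) yields, for every $P$,
\begin{equation}
\|\Delta\|\le(1+|n_0|)^2\,\omega_rt\left(\frac{v^2}3+\frac v2\right). \tag{14}
\end{equation}

For long pulses we need a bound on the tail that does not depend on time. For
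$a>0$ and $b\ge0$ define
\begin{equation}
\begin{aligned}
\|f\|_{a,b}^2&=\frac1{4\pi}\int_{-\infty}^{\infty}dy\int_0^{2\pi}dx\;
e^{-a\cosh y+b\cos x}\,\Big|\sum_nf_ne^{p_n(y+ix)}\Big|^2\\
&=\sum_{n,m}\bar f_nQ_{nm}f_m,\qquad Q_{nm}=K_{p_n+p_m}(a)\,I_{n-m}(b),
\end{aligned} \tag{15}
\end{equation}
first for finite sequences. The second line follows from the standard integrals
for the modified Bessel functions. The first line shows that (15) is a norm, and
that
\begin{equation}
\|f\|_{a,0}^2=\sum_nK_{2p_n}(a)|f_n|^2,\qquad
\|f\|_{a,b'}^2\le e^{|b-b'|}\,\|f\|_{a,b}^2. \tag{16}
\end{equation}
For fixed $a$ these norms thus extend to one space $X$, which consists of the
sequences with $\|f\|_{a,0}<\infty$. It is continuously embedded in $\ell^2$,
since $K_{2p}\ge K_0>0$.

\emph{If $ab=2q$, the norm (15) is conserved by Eq.~(2).} Indeed, put
$\sigma=p_n+p_m$ and $\delta=n-m$, so that $p_n^2-p_m^2=\sigma\delta$. The Bessel
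recurrences give
\begin{equation}
\begin{aligned}
(HQ-QH)_{nm}&=\sigma\delta K_\sigma I_\delta
+\frac q2\,(K_{\sigma+1}-K_{\sigma-1})(I_{\delta+1}-I_{\delta-1})\\
&=\sigma\delta K_\sigma I_\delta\left(1-\frac{2q}{ab}\right)=0.
\end{aligned} \tag{17}
\end{equation}
Commuting kernels of this type are classical. They underlie the integral
equations and Bessel-product series for Mathieu functions \cite{DLMF}, and the
Baxter operator of the periodic Toda chain \cite{PG}. What we add is the use of
the positive kernel (15) as a norm that controls the dynamics.

Because $Q$ is unbounded, conservation does not follow from (17) alone. Consider
a nonzero solution of the recurrence $Hf=Ef$, and put $\theta_n=2|p_n^2-E|/q$,
which exceeds $2$ for large $|n|$. If $|f_n|\ge|f_{n-1}|$ for one large $n$,
then $|f_{n+1}|\ge(\theta_n-1)|f_n|$ from there on. Otherwise
$|f_n|\le|f_{n-1}|/(\theta_n-1)$ for all large $n$. The same holds as
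$n\to-\infty$. So at each end the solution either grows at least as
$C^{-|n|}(|n|!)^2$ or decays at least as $C^{|n|}(|n|!)^{-2}$. The weights
satisfy $K_{2p_n}(a)\le C^{|n|+1}(|n|!)^2$, because
$K_\sigma(a)\le\frac12\Gamma(\sigma)(2/a)^\sigma$ for $\sigma>0$. Hence
$\phi_l\in X$, and the finite truncations of $\phi_l$ converge in $X$ together
with their images under $H$.

It now follows from (17) that $u_n=\langle e_n,\phi_l\rangle_{a,b}$ solves the
recurrence $Hu=E_lu$. By the Schwarz inequality,
$|u_n|\le Q_{nn}^{1/2}\|\phi_l\|_{a,b}\le C^{|n|+1}|n|!$. This excludes growth
at both ends, so $u=\lambda_l\phi_l$ for some number $\lambda_l$. By density,
$\langle f,\phi_l\rangle_{a,b}=\lambda_l\langle f,\phi_l\rangle$ for all
$f\in X$. In particular the $\phi_l$ are orthogonal in $X$, with
$\|\phi_l\|_{a,b}^2=\lambda_l>0$. They are also complete in $X$, since a vector
orthogonal to all of them in $X$ is orthogonal to all of them in $\ell^2$.
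Therefore
\begin{equation}
\|f\|_{a,b}^2=\sum_l\lambda_l\,|\langle\phi_l,f\rangle|^2,\qquad f\in X. \tag{18}
\end{equation}
The evolution changes only the phases of the coefficients, and conservation is
proved. For $q=b=0$ it is evident from (16).

At this point we may let the depth be a function $q(\tau)\ge0$. Let $V$ be its
total variation, including the switching on from zero and a final switching off.
For the rectangular pulse of Eq.~(2) we have $V=2q$. For any pulse with a single
maximum, such as a Gaussian, $V$ is twice the peak depth. \emph{For every pulse
with finite $V$, every $a>0$ and all times,}
\begin{equation}
\sum_nK_{2p_n}(a)\,|c_n(\tau)|^2\le e^{2V/a}K_{2n_0}(a). \tag{19}
\end{equation}
If $q(\tau)$ is a step function, we follow $\|c\|_{a,b}^2$ with $b=2q(\tau)/a$,
starting and ending at $b=0$. It is constant between the jumps. By (16), a jump
of size $|\delta q|$ multiplies it by at most $e^{2|\delta q|/a}$, which gives
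(19). A general pulse is the $L^1$ limit of the step functions obtained by
sampling it, and their variation is at most $V$. The corresponding solutions
converge in $\ell^2$ by Duhamel's formula, and (19) follows from Fatou's lemma.

To put (19) in elementary form, take any $p>0$ with $p^2>n_0^2+V$ and define
\begin{equation}
\begin{gathered}
\mu=p+|n_0|,\qquad\nu=p-|n_0|,\qquad
s=\Big(p^2+n_0^2-\sqrt{4p^2n_0^2+V^2}\Big)^{1/2},\\
\Phi(p)=\mu\artanh\frac s\mu+\nu\artanh\frac s\nu-2s,\qquad
\rho(p)=\frac{2(p^2-n_0^2)}{V}.
\end{gathered} \tag{20}
\end{equation}
The number $s$ is the root of $(\mu^2-s^2)(\nu^2-s^2)=V^2$ in the interval
$(0,\nu)$. For $\sigma\ge0$ put $h_\sigma=\sqrt{\sigma^2+a^2}$,
$y_\sigma=\arsinh(\sigma/a)$ and $\psi_\sigma=\sigma y_\sigma-h_\sigma$, so that
$d\psi_\sigma/d\sigma=y_\sigma$. The shift $y=y_\sigma+u$ in
$K_\sigma(a)=\frac12\int e^{\sigma y-a\cosh y}dy$ gives
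\begin{equation}
K_\sigma(a)=\frac{e^{\psi_\sigma}}2\int_{-\infty}^\infty
e^{-h_\sigma(\cosh u-1)-\sigma(\sinh u-u)}\,du. \tag{21}
\end{equation}
Symmetrizing in $u$, we find $K_\sigma\ge e^{\psi_\sigma}g(h_\sigma)$, where
\[
g(h)=\int_0^\infty e^{-h(\cosh u-1)}du
=\int_0^\infty\frac{e^{-w}\,dw}{\sqrt{w(2h+w)}}.
\]
The integrand of (21) at $u>0$ does not exceed its value at $-u$. The mean of
$u$ is thus non-positive, which means that $d\ln K_\sigma/d\sigma\le y_\sigma$.
Integration from $\sigma=0$ gives $K_\sigma\le e^{\psi_\sigma}g(a)$. Since
$\sqrt h\,g(h)$ increases with $h$, the two estimates combine to
\begin{equation}
\frac{K_{2n_0}(a)}{K_{2p}(a)}\le\sqrt{\frac{h_{2p}}a}\;
\exp\left(\psi_{2|n_0|}-\psi_{2p}\right), \tag{22}
\end{equation}
which is valid for all $a,p>0$.

We now choose $a=V/s$ and write $\alpha=\artanh(s/\mu)$,
$\beta=\artanh(s/\nu)$. The equation for $s$ and the addition theorem for
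$\tanh$ give
\[
h_{2p}=\frac{\mu\nu+s^2}s,\quad h_{2|n_0|}=\frac{\mu\nu-s^2}s,\quad
y_{2p}=\beta+\alpha,\quad y_{2|n_0|}=\beta-\alpha.
\]
Consequently $\psi_{2p}-\psi_{2|n_0|}=2\Phi+2s$ and $h_{2p}/a\le\rho$, while
$2V/a=2s$. As $K_\sigma$ increases with $|\sigma|$, Eqs.~(19) and (22) show
that, at all times,
\begin{equation}
\sum_{|p_n|\ge p}|c_n(\tau)|^2\le e^{2s}\,\frac{K_{2n_0}(a)}{K_{2p}(a)}
\le\sqrt{\rho(p)}\;e^{-2\Phi(p)}. \tag{23}
\end{equation}
For a rectangular pulse the threshold $p^2=n_0^2+2q$ is the classical momentum
limit, which has been observed as the edge of the diffraction pattern
\cite{Huckans}.

To bound $F$, we make this choice of $a$ for $p=P$. By (19), $F^2$ is at most
the supremum of $p^4e^{2s}K_{2n_0}(a)/K_{2p}(a)$ over $p=P(1+u)$, $u\ge0$. We
have $h_{2p}\le(1+u)h_{2P}$ and, by convexity,
$\psi_{2p}\ge\psi_{2P}+2uPy_{2P}$. Moreover
\[
Py_{2P}=\mu\alpha+\nu\beta+\tfrac12(\mu-\nu)(\beta-\alpha)\ge\Phi(P).
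\]
Equation (22) then gives
\[
F^2\le P^4\sqrt{\rho(P)}\,e^{-2\Phi(P)}\;
\sup_{u\ge0}\,(1+u)^{9/2}e^{-2u\Phi(P)},
\]
and the supremum equals $1$ when $\Phi(P)\ge9/4$. Inserting this in (12), we
reach the main result. \emph{Let $q>0$ and $n_0$ be arbitrary, and put $V=2q$.
If $P^2>n_0^2+V$ and $\Phi(P)\ge9/4$, then for all $t\ge0$ formula (9)
satisfies}
\begin{equation}
\sum_n|c_n-\tilde c_n|^2\le\tfrac12P^2\sqrt{\rho(P)}\;\omega_rt\;e^{-2\Phi(P)}.
\tag{24}
\end{equation}
The derivation of (12) did not use the constancy of $q$. Hence (24) also holds
for a shaped pulse with its own $V$, if $\tilde c$ is understood as the solution
of (4).

The size of $\Phi$ is easy to estimate. Differentiation of (20) at fixed $p$
gives $d\Phi/d\ln V=-s$, and $\Phi=0$ at $V=\mu\nu$. The equation for $s$
implies $s^2\ge\nu^2-V$. Integrating over $V$, we find for $\nu^2>V$
\begin{equation}
\Phi\ge2\nu\arcosh\frac\nu{\sqrt V}-2\sqrt{\nu^2-V}
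\ge\nu\ln\frac{4\nu^2}{e^2V}. \tag{25}
\end{equation}
The first inequality is an equality at normal incidence. The second follows from
$\ln[(1+x)/2]\ge x-1$ on $[0,1]$. Thus the conditions of (24) hold for all large
$P$, and its right-hand side falls roughly as $(P!)^{-4}$.

The exponent in (23) cannot be improved. Let the pulse be rectangular and let
$2n_0$ be an integer, which covers normal incidence and all Bragg angles. For
$a,b>0$ with $ab=2q$, put $M_{nm}=(-1)^nJ_{p_n+p_m}(a)J_{n-m}(b)$. As in (17),
\[
(HM-MH)_{nm}=(-1)^n\Big[\sigma\delta J_\sigma(a)J_\delta(b)
-\frac q2\,(J_{\sigma+1}+J_{\sigma-1})(a)\,(J_{\delta+1}+J_{\delta-1})(b)\Big]=0.
\]
The map $(n,m)\mapsto(\sigma,\delta)$ is an injection into $\mathbb Z^2$, and
$\sum_{j\in\mathbb Z}J_j^2=1$. Hence $\sum_{n,m}M_{nm}^2\le1$. The vector
$M\phi_l$ is a square-summable solution of $Hf=E_lf$, so $M\phi_l=m_l\phi_l$
with $\sum_lm_l^2\le1$. We apply the Schwarz inequality to
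$M_{n0}=\sum_lm_l\phi_l(n)\phi_l(0)$. Since the $E_l$ are distinct, the result
is a bound on the time-averaged population,
\begin{equation}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau|c_n|^2d\tau'
=\sum_l\phi_l(n)^2\phi_l(0)^2\ge J_{n+2n_0}(a)^2\,J_n(b)^2. \tag{26}
\end{equation}

For an integer $j\ge1$ and $0<x<j$ we have, with $s=\sqrt{j^2-x^2}$,
\begin{equation}
J_j(x)\ge\frac1{e\sqrt j}\exp\Big(s-j\artanh\frac sj\Big). \tag{27}
\end{equation}
Indeed, $J_j>0$ on this interval \cite{Watson}, and $w=xJ_j'/J_j$ obeys
$xw'=s^2-w^2$. Near $x=0$ we have $w=j-x^2/(2j+2)+\dots>s$. A first contact
$w=s$ is impossible, because there $w'=0>s'$. So $w>s$ throughout. The
logarithmic derivative of the exponential in (27) with respect to $\ln x$ is
$s$. The ratio of $J_j$ to this exponential therefore increases from its value
at $x=0$, which is $j^je^{-j}/j!\ge1/(e\sqrt j)$.

For $p=|p_n|$ the orders $|n+2n_0|$ and $|n|$ in (26) are $\mu$ and $\nu$, in
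one order or the other. We take the corresponding arguments to be
$\sqrt{\mu^2-s^2}$ and $\sqrt{\nu^2-s^2}$, whose product is $2q$. Equations
(23), (26) and (27) then show that \emph{for integer $2n_0$, every depth, and
every order with $p_n^2>n_0^2+2q$,}
\begin{equation}
\frac{e^{-\Phi(|p_n|)}}{e^2\sqrt{p_n^2-n_0^2}}\le\sup_{\tau\ge0}|c_n(\tau)|
\le\left(\frac{p_n^2-n_0^2}q\right)^{1/4}e^{-\Phi(|p_n|)}. \tag{28}
\end{equation}
Any few-wave theory that omits the order $n$ has, over all times, an error at
least as large as the left-hand side.

It remains to see what the bounds say in the individual regimes. At $\omega_r=0$
all $d_n$ vanish and $R_n=1$, so (9) is exactly the Raman-Nath formula for every
$P$. The approach to this limit is controlled by (14).

For Bragg diffraction of order $m$, where $n_0=-m/2$ and $q\to0$, Eqs.~(24) and
(25) give $\|\Delta\|^2=O(\tau q^{2P-m-1/2})$. If $P>m+1/4$, this tends to zero
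over the whole Rabi time scale $\tau=O(q^{-m})$. For $m=1$ the two-term formula
(10) already meets the condition.

In the intermediate regime (19) can be used directly. Take $n_0=-1/2$,
$P=N+1/2$ with integer $N\ge1$, and $a=2q/N$. From
$K_{\sigma+1}\ge(2\sigma/a)K_\sigma$ we get
$K_{2j+1}\ge(2j)!\,(N/q)^{2j}K_1$, and hence
\[
F^2\le e^{2N}\max_{j\ge N}\,(j+\tfrac12)^4\,\frac{(q/N)^{2j}}{(2j)!}.
\]
The ratio of successive terms is at most $(5/3)^4q^2/(4N^4)$. For $q\le2N^2/3$
the maximum is therefore at $j=N$, and (12) gives
\begin{equation}
\|\Delta\|^2\le\frac{(2N+1)^2}{8\,(2N)!}\left(\frac{eq}N\right)^{2N}\omega_rt.
\tag{29}
\end{equation}
Consider $q=1/3$, the intermediate case of Fig.~5 in \cite{MM}. For $N=3,4,5$,
Eq.~(29) bounds $\|\Delta\|/\sqrt{\omega_rt}$ by $2.6\times10^{-3}$,
$4.2\times10^{-5}$ and $4.0\times10^{-7}$. With $N=4$ the error thus stays below
one percent for three thousand Rabi periods $2\pi/U_0$.

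Deep lattices are covered as well. Since $\arcosh(1+x)\ge\sqrt x$ on $[0,1]$,
the first inequality in (25) gives
$\Phi\ge\frac43V^{-1/4}(\nu-\sqrt V)^{3/2}$ for $\sqrt V<\nu\le2\sqrt V$. Fix
$n_0$, let $\varepsilon<1$ be the required accuracy, and put
$\mathcal L=\ln[q(1+\tau)/\varepsilon]$. For large $q$ and
$\mathcal L=o(\sqrt q)$ it is enough to take
$P=|n_0|+\sqrt{2q}+O(q^{1/6}\mathcal L^{2/3})$. At fixed $q$ and large
$\mathcal L$, the second inequality in (25) shows that
$P=O(\mathcal L/\ln\mathcal L)$ is enough.

Finally, a single value of $P$ serves all regimes at once when the pulse area is
bounded, $v\le v_0$. For $q\ge1$ we have $\tau\le v_0$, and (12) and (13) give
\[
\|\Delta\|^2\le v_0^2\sum_{|p_n|\ge P}p_n^4\,\frac{(v_0/2)^{2|n|}}{(|n|!)^2}.
\]
For $q\le1$ and large $P$, Eqs.~(24) and (25) with $\tau\le v_0/q$ give
\[
\|\Delta\|^2\le\tfrac12v_0P^3\left(\frac{e^2}{2\nu^2}\right)^{2\nu},
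\qquad\nu=P-|n_0|.
\]
Neither bound contains $q$, and both tend to zero as $P\to\infty$. Formula (9)
therefore converges to the exact solution uniformly over the entire range
$0<U_0/\omega_r<\infty$, from the Bragg limit to the Raman-Nath limit.

Two questions remain open. We have proved optimality for the tail estimate (23)
at integer $2n_0$, but we have no matching lower bound for the error of (9)
itself. Also, the estimates (19), (23) and (24) hold for shaped pulses, while the
closed form (9) requires a constant depth.

\end{document}
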